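# A short proof of the Gross–Pandharipande theorem on scattering patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross and Pandharipande used Gromov–Witten theory to determine which rays can occur when a commutator in the tropical vertex group is factored, and to prove that the factorization has two reflection symmetries. We derive both results from one power series identity and one descent. A separate argument proves the converse, that every permissible ray occurs, for arbitrary complex initial polynomials.

## 1. Statements and previous work

Let $\Lambda$ be the set of primitive vectors in $\mathbb Z_{\ge0}^2$. Its elements other than $e_1=(1,0)$ and $e_2=(0,1)$ are called *interior*. Write $z^{(a,b)}=x^ay^b$. For $m\in\Lambda$ and $f\in1+u\,\mathbb C[[u]]$, define a continuous automorphism of $\mathbb C[[x,y]]$ by
$$\theta_{m,f}(z^n)=z^n f(z^m)^{\det(m,n)}.$$
In products over $m=(a,b)$, the slope $b/a$ always decreases from left to right.

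Let $p,q\in\mathbb C[u]$ have constant term $1$ and degrees $\ell_1,\ell_2\ge1$. Put $S=\theta_{e_1,p}$ and $T=\theta_{e_2,q}$, so that
$$S(x)=x,\quad S(y)=y\,p(x),\qquad T(x)=x/q(y),\quad T(y)=y.$$
By the elementary factorization lemma of Kontsevich and Soibelman [KS1], there are unique series $f_m=f_m^{p,q}$ with
$$T^{-1}STS^{-1}=\prod_{m\text{ interior}}\theta_{m,f_m}.\tag{1}$$
We also set $f_{e_1}=p$ and $f_{e_2}=q$. The *standard case* is $p=(1+u)^{\ell_1}$, $q=(1+u)^{\ell_2}$. The notation of [GP] is recovered by replacing $x,y$ with $tx,ty$.

Following [GP], call $(a,b)\in\Lambda$ *permissible* if there are an integer $k\ge1$, nonnegative integers $a_1,\dots,a_{\ell_1}$ with sum $ak$, and nonnegative integers $b_1,\dots,b_{\ell_2}$ with sum $bk$, such that
$$abk^2-k-\sum_i a_i^2-\sum_j b_j^2+2\ \ge\ 0.\tag{2}$$

For $m=(a,b)$ write
$$a'=\ell_1b-a,\qquad b'=\ell_2a-b,\qquad r_1m=(a',b),\qquad r_2m=(a,b').$$
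The reflections $r_1,r_2\in GL_2(\mathbb Z)$ preserve the quadratic form
$$Q(m)=ab-a'b'=\ell_1b^2-\ell_2aa'=\ell_2a^2-\ell_1bb'=\ell_2a^2+\ell_1b^2-\ell_1\ell_2ab.\tag{3}$$
Let $\mathcal C=\{m\in\Lambda:Q(m)\le0\}$. This set is empty if $\ell_1\ell_2<4$. Otherwise it is given by
$$\xi_-\le \frac ba\le\xi_+,\qquad \xi_\pm=\frac{\ell_2}{2}\left(1\pm\sqrt{1-\frac4{\ell_1\ell_2}}\right).$$
Let $\mathcal A^*$ and $\mathcal B^*$ be the sets of terms of the respective sequences
$$r_2e_1,\ r_1r_2e_1,\ r_2r_1r_2e_1,\ \dots\qquad\text{and}\qquad r_1e_2,\ r_2r_1e_2,\ r_1r_2r_1e_2,\ \dots,\tag{4}$$
each stopped before its first non-interior term, if there is one.

The main theorem of [GP] is the following.

**Theorem A** ([GP, Theorem 5, Proposition 4.4, Corollary 6]).

1. *The set of permissible interior vectors is $\mathcal A^*\cup\mathcal B^*\cup\mathcal C$. If $\ell_1\ell_2\ge4$, the sequences (4) never stop and the union is disjoint.*
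2. *If $f_m\ne1$, then $m$ is permissible.*

Their second theorem is a symmetry. Let $\lambda$ be the leading coefficient of $p$, and put
$$\hat p(u)=\lambda^{-1}u^{\ell_1}p(1/u),\qquad \hat q(u)=q(\lambda u).$$
These polynomials again have constant term $1$ and degrees $\ell_1,\ell_2$. In the standard case they equal $p$ and $q$.

**Theorem B** ([GP, Theorem 7, Corollary 8] for monic $p,q$). *Let $m=(a,b)\in\Lambda\setminus\{e_1\}$. Then*
$$f_m^{p,q}=1\quad\text{if }a'<0,\qquad\qquad f_m^{p,q}=f_{r_1m}^{\hat p,\hat q}\quad\text{if }a'\ge0.$$
*Moreover $f^{p,q}_{(a,b)}=f^{q,p}_{(b,a)}$, so the corresponding statement holds for $r_2$.*

We also prove the converse of A(2). It is not used in the proofs of Theorems A and B.

**Theorem C.** *For all $p,q$ as above, $f_m\neq1$ for every permissible $m$.*

### Previous proofs

The proof in [GP] rests on the theorem of Gross, Pandharipande and Siebert [GPS], which expresses $\log f_m$ through relative Gromov–Witten invariants. Inequality (2) comes from the adjunction formula and is solved by a Diophantine case analysis. The symmetry comes from birational transformations of blown-up toric surfaces.

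The simplest route I know in the literature uses mutation invariance of scattering diagrams, due to Gross, Hacking, Keel and Kontsevich [GHKK, Theorem 1.24]. See [N, §6] for an exposition, [BLM, Theorem 2.16] for rank two with general polynomials, and [GL] for the application to scattering patterns. There one cuts the diagram along an initial wall and shears one half. One must then show that the result is a scattering diagram over a different completed ring, that it is consistent, and that it has the right incoming walls. This locates the rays, but does not address the numerical statement A(1).

In the standard case, Theorem C was proved for $\ell_1=\ell_2$ in [GP, §4.7], using Reineke's work on quiver moduli. Gräfnitz and Luo [GL] proved it for all $\ell_1,\ell_2$, using deformations of diagrams and the positivity theorem of [GHKK]. Burcroff, Lee and Mou [BLM] treat polynomials with positive coefficients. The last two papers also prove that individual coefficients are nonzero, which is not claimed here.

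### What is new

The new point in the proof of Theorems A and B is that all the $f_m$ are encoded in the single explicit series
$$STS^{-1}(x)=\frac{x}{q(y\,p(x))}.$$
The vanishing in Theorem B is read off from the exponents of $y\,p(x)$. The symmetry is the reversal of the coefficients of $p$. This replaces the construction of the mutated diagram and the three verifications above. One descent lemma then gives both parts of Theorem A, without the case analysis of [GP].

Sections 2 and 3 contain the whole proof. They quote nothing except the existence of (1), which is needed to state the theorems. The substitution used in §2 is the monomial part of a cluster mutation. The descent is the usual one for real roots, and a version of it appears in [GP].

The proof of Theorem C uses no positivity. To my knowledge, its statement for complex $p,q$ is new.

## 2. Proof of Theorem B

An ordered product with no factor of slope $0$ is determined by its value on $x$.

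**Lemma 1.** *Let $U=\prod_{m\in\Lambda\setminus\{e_1\}}\theta_{m,g_m}$, where $g_m=1+\sum_{k\ge1}c_{km}u^k$.*

*(a) The series $U(x)$ determines all the $g_m$.*

*(b) If all exponents occurring in $U(x)/x$ lie in a set $H$ closed under addition, then $c_n=0$ for $n\notin H$.*

*Proof.* The factor $\theta_{m,g_m}$ multiplies $z^v$ by $(1+\sum_kc_{km}z^{km})^{\det(m,v)}$. For $m=(a,b)$ we have $\det(m,e_1)=-b\ne0$. So for $n=km$, the coefficient of $z^n$ in $U(x)/x$ is
$$-b\,c_n+P_n,$$
where $P_n$ is a universal linear combination of products $c_{n_1}\cdots c_{n_s}$ with $s\ge2$ and $n_1+\dots+n_s=n$.

Part (a) follows by induction on the total degree of $z^n$. So does (b): if $n\notin H$, then each such product has some $n_i\notin H$, so $P_n=0$ and hence $c_n=0$. ∎

Next, let $r\in GL_2(\mathbb Z)$ be an involution of determinant $-1$, and let $\sigma$ be the substitution $z^n\mapsto z^{rn}$. Since $\det(m,rn)=-\det(rm,n)$, we have $\sigma\theta_{m,f}^{-1}\sigma=\theta_{rm,f}$. Inversion reverses a product, and $r$ reverses the order of slopes. Therefore
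$$\sigma\Big(\prod\theta_{m,f_m}\Big)^{-1}\sigma=\prod\theta_{rm,f_m},\tag{5}$$
with the right side ordered by the slope of $rm$. This holds in any complete ring on which $\sigma$ acts continuously and the product converges.

*Proof of Theorem B.* Put $U=STS^{-1}$ and $w=y\,p(x)$. By (1), $U=\prod_{m\ne e_1}\theta_{m,f_m}$. Since $S$ fixes $x$,
$$U(x)=x/q(w),\qquad U^{-1}(x)=x\,q(w).\tag{6}$$
The exponents of $w$, and hence those of $1/q(w)$, lie in $H=\{(i,j):0\le i\le\ell_1j\}$. By Lemma 1(b), $f_m=1$ when $a'<0$. This is the first claim.

For each $j$, the set $H$ has only finitely many points $(i,j)$. So the product for $U$ converges $y$-adically on $\mathbb C[x][[y]]$, and also on $\mathbb C[x^{\pm1}][[y]]$. The reflection $r_1$ preserves $H$, and its substitution
$$\sigma(x)=1/x,\qquad\sigma(y)=x^{\ell_1}y$$
acts continuously on the latter ring. We have $\sigma(w)=\lambda y\,\hat p(x)$. By (5) and (6),
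$$\Big(\prod_{m\in\Lambda\cap H}\theta_{r_1m,f_m}\Big)(x)=\sigma U^{-1}(1/x)=\sigma\Big(\frac1{x\,q(w)}\Big)=\frac{x}{\hat q(y\,\hat p(x))}.$$
The right side is the series $U(x)$ for the pair $(\hat p,\hat q)$. Lemma 1(a) now gives $f_m^{p,q}=f_{r_1m}^{\hat p,\hat q}$.

Finally, apply (5) in $\mathbb C[[x,y]]$, with $r(a,b)=(b,a)$, to the identity $\theta_{e_1,p}\theta_{e_2,q}=\prod_{m\in\Lambda}\theta_{m,f_m}$. The left side becomes $\theta_{e_1,q}\theta_{e_2,p}$, so $f^{p,q}_{(a,b)}=f^{q,p}_{(b,a)}$. ∎

## 3. Proof of Theorem A

Call a set $\Sigma\subset\Lambda$ *closed* if it contains $e_1,e_2$ and satisfies $r_i(\Sigma\setminus\{e_i\})\subset\Sigma$ for $i=1,2$.

**Lemma 2.** *If $\Sigma$ is closed, its interior vectors with $Q>0$ are exactly those of $\mathcal A^*\cup\mathcal B^*$.*

*Proof.* The vectors of $\mathcal A^*\cup\mathcal B^*$ lie in $\Sigma$ by closedness. They have $Q>0$ because $Q(e_1),Q(e_2)>0$.

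Conversely, let $m\in\Sigma$ be interior with $Q(m)=ab-a'b'>0$. Then $a'<a$ or $b'<b$, so one of the reflections lowers $a+b$. It keeps us in $\Sigma$ and preserves $Q$. Repeating this, we reach $e_1$ or $e_2$. The reflections used alternate, since they are involutions. If we end at $e_i$, the last one is not $r_i$, since $r_ie_i=-e_i$. Read backwards, the path is the beginning of one of the sequences (4). ∎

**Lemma 3.** *The set of permissible vectors is closed and contains $\mathcal C$.*

*Proof.* The vectors $e_1,e_2$ are permissible with $k=1$. Let $m\ne e_1$ be permissible, and rewrite (2) as
$$\sum_i a_i(bk-a_i)\ \ge\ k-2+\sum_jb_j^2 .$$
The right side is nonnegative because $b\ge1$. We may choose the $a_i$ to minimize $\sum a_i^2$, so that they differ by at most $1$. If one of them exceeded $bk$, all would be at least $bk$, and the left side would be negative.

So the numbers $bk-a_i$ are nonnegative. They have sum $a'k$ and give the same left side. Hence $r_1m$ is permissible. The argument for $r_2$ is symmetric.

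Now let $m\in\mathcal C$. For equal parts $a_i=ak/\ell_1$ and $b_j=bk/\ell_2$, inequality (2) reads
$$-\frac{Q(m)}{\ell_1\ell_2}k^2-k+2\ge0.$$
If $Q(m)<0$, take for $k$ a large multiple of $\ell_1\ell_2$. If $Q(m)=0$, coprimality of $a,b$ gives $\ell_1=ga$ and $\ell_2=hb$ for positive integers $g,h$. The equation $Q(m)=0$ becomes $(gb-1)(ha-1)=1$, so $g$ and $h$ divide $2$. Then $k=2$ gives integral parts and satisfies the inequality. ∎

*Proof of Theorem A.* By Lemmas 2 and 3, the permissible interior vectors are those of $\mathcal A^*\cup\mathcal B^*\cup\mathcal C$. By Theorem B, the set
$$\{m\in\Lambda: f_m^{p,q}\ne1\text{ for some }p,q\text{ of degrees }\ell_1,\ell_2\}$$
is closed. By Lemma 2, its interior vectors lie in the same union. This proves part 2.

It remains to prove the last sentence of part 1. Let $\ell_1\ell_2\ge4$, and let $m$ be interior with $Q(m)>0$. The positive numbers $a+a'$ and $b+b'$ have product $\ell_1\ell_2ab\ge4ab$. So the inequalities $a'\le a$ and $b'\le b$ together would force $a'=a$, $b'=b$ and $Q(m)=0$. Hence, when one reflection lowers $a+b$, the other raises it.

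By induction, every step of the sequences (4) raises a coordinate, so they never stop. Also, the descent from any term is unique, so it determines whether that term came from $e_1$ or from $e_2$. Thus $\mathcal A^*\cap\mathcal B^*=\emptyset$. Both sets miss $\mathcal C$, because $Q>0$ on them. ∎

This completes the proof of the main theorem. The supplementary statements in [GP] follow directly.

**The finite cases.** For $(\ell_1,\ell_2)=(1,1),(1,2),(1,3)$, the sequences (4) give the sets
$$\{(1,1)\},\qquad\{(1,2),(1,1)\},\qquad\{(1,3),(2,3),(1,1),(1,2)\}.$$
The cases $(2,1)$ and $(3,1)$ are their mirror images.

**The functions on the discrete series.** For $m\in\mathcal A^*$, repeated use of Theorem B identifies $f_m$ with $f_{e_1}$ for another pair of polynomials of the same degrees. So $f_m$ is a polynomial of degree $\ell_1$, equal to $(1+u)^{\ell_1}$ in the standard case. The same holds for $\mathcal B^*$ with $\ell_2$.

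**The description by congruences.** In [GP], $\mathcal A^*$ is first introduced as the set of solutions with $a,b>0$ of
$$Q=\ell_2,\qquad a\equiv\pm1\pmod{\ell_1},\qquad b\equiv0\pmod{\ell_2}.$$
These conditions hold for $e_1$ and are preserved by $r_1,r_2$. By (3), $a'<0$ or $b'<0$ would force $Q\ge\ell_1+\ell_2$. So the descent of Lemma 2 leads from any such solution to a solution on a positive axis. That solution is $e_1$, or possibly $e_2$ when $\ell_1=\ell_2=1$, in which case $\mathcal A^*=\mathcal B^*$. Hence the two definitions agree, and likewise for $\mathcal B^*$.

## 4. Proof of Theorem C

We have just seen that $f_m\neq1$ on $\mathcal A^*\cup\mathcal B^*$. So fix $m=(a,b)\in\mathcal C$. By (3), $a,b,a',b'$ are all positive. Put $f=f_m(x^ay^b)$, let $\mu$ be the leading coefficient of $q$, and let $K$ be an algebraic closure of the fraction field of $\mathbb C[[x,y]]$.

We cut the ordered product at $m$. This is a formal version of the Riemann–Hilbert viewpoint on wall-crossing [GMN, KS2].

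**Lemma 4.** *There are $X,Y\in K[\zeta^{\pm1}]$ such that $X$ divides $q(Y)$, $Y$ divides $p(X)$, and the lowest and highest terms are*
$$X=x\,\zeta^{-b}+\dots+\mu\,xy^{\ell_2}f^{b'}\zeta^{b'},\qquad Y=\lambda\,x^{\ell_1}y\,\zeta^{-a'}+\dots+yf^a\,\zeta^a.\tag{7}$$

*Proof.* Work in $\mathbb C[[x,y]][1/xy]$, and give $z^n$ the weight $\det(m,n)$. Then $x$, $y$ and $f$ have weights $-b$, $a$ and $0$.

Write $ST=\prod_{n\in\Lambda}\theta_{n,f_n}=G_+G_-$, where $G_+$ collects the factors of slope greater than $b/a$. Then
$$G_+^{-1}(z^n)=z^n+(\text{higher weights}),\qquad G_-(z^n)=z^nf^{\det(m,n)}+(\text{lower weights}).$$
Define
$$X=G_+^{-1}(x),\qquad \tilde Y=G_+^{-1}(1/y),\qquad Y=G_-(y),\qquad\tilde X=G_-(1/x).$$
We have $ST(y)=y\,p(x)$ and $ST(1/x)=q(ST(y))/x$. Applying $G_+^{-1}$ gives
$$Y\tilde Y=p(X),\qquad X\tilde X=q(Y).$$

The weights in $X^{\pm1}$ and $\tilde Y^{\pm1}$ are bounded below. Hence so are those in $Y=p(X)/\tilde Y$, and then those in $\tilde X=q(Y)/X$. The lowest part of $X$ is $x$, so that of $Y$ is $\lambda x^{\ell_1}y$.

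The weights in $Y^{\pm1}$ and $\tilde X^{\pm1}$ are bounded above. Hence so are those in $X=q(Y)/\tilde X$, and then those in $\tilde Y=p(X)/Y$. The highest part of $Y$ is $yf^a$, so that of $X$ is $\mu(yf^a)^{\ell_2}\,xf^{-b}$.

Thus each of the four series has finitely many homogeneous parts. Multiplying the part of weight $k$ by $\zeta^k$ turns them into Laurent polynomials satisfying the same two equations. ∎

We use the standard fact that a real valuation extends to any field extension: take the Gauss extension along a transcendence basis, then extend algebraically. So the total degree on $\mathbb C(x,y)$ extends to a homomorphism $d:K^*\to\mathbb R$ with
$$d(\alpha+\beta)\le\max(d(\alpha),d(\beta)),$$
where equality holds if $d(\alpha)\ne d(\beta)$. We have $d(x)=d(y)=1$ and $d(\mathbb C^*)=0$. The following lemma implies $f\ne1$, and so proves Theorem C.

**Lemma 5.** *Every such extension satisfies $d(f)\ne0$.*

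*Proof.* Suppose $d(f)=0$. Factor
$$X=A\,\zeta^{-b}\prod_i(\zeta-\alpha_i),\qquad Y=B\,\zeta^{-a'}\prod_j(\zeta-\beta_j),$$
with $A,B,\alpha_i,\beta_j\in K^*$. Define convex piecewise linear functions on $\mathbb R$ by
$$\varphi(t)=d(A)-bt+\sum_i\max(t,d(\alpha_i)),\qquad \psi(t)=d(B)-a't+\sum_j\max(t,d(\beta_j)).$$
By (7),
$$(\varphi,\psi)=\begin{cases}(1-bt,\ \ell_1+1-a't)& \text{for }t\ll0,\\ (\ell_2+1+b't,\ 1+at)&\text{for } t\gg0.\end{cases}\tag{8}$$
A convex piecewise linear function lies above each of its linear pieces. So $\varphi$ and $\psi$ are positive everywhere.

We claim that $W=\varphi\dot\psi-\psi\dot\varphi$ is constant. (It is the analogue of the angular momentum of a broken line in [CGM].) It is constant between breakpoints, so we only need to compute its jumps.

Fix $t$, and put $I=\{i:d(\alpha_i)=t\}$ and $J=\{j:d(\beta_j)=t\}$. By Lemma 4, $X(\beta_j)$ is a root of $p$ and $Y(\alpha_i)$ is a root of $q$. Both therefore lie in $\mathbb C^*$. In particular $\alpha_i\neq\beta_j$, and
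$$0=d(X(\beta_j))=\varphi(t)+\sum_{i\in I}\big(d(\alpha_i-\beta_j)-t\big)\qquad(j\in J),$$
$$0=d(Y(\alpha_i))=\psi(t)+\sum_{j\in J}\big(d(\alpha_i-\beta_j)-t\big)\qquad(i\in I).$$
Sum the first line over $J$ and the second over $I$, and subtract. This gives $|J|\varphi(t)-|I|\psi(t)=0$. The slopes of $\varphi$ and $\psi$ jump at $t$ by $|I|$ and $|J|$, so this expression is the jump of $W$. The claim follows.

Evaluating for $t\ll0$ gives $W=a+b>0$. So $\psi/\varphi$ is strictly increasing. By (8), its limits at $-\infty$ and $+\infty$ are $a'/b$ and $a/b'$. Hence $Q(m)=ab-a'b'>0$, contradicting $m\in\mathcal C$. ∎

**Remark.** If $f$ were transcendental over $\mathbb C(x,y)$, we could include it in the transcendence basis and obtain $d(f)=0$. So Lemma 5, together with §3, also shows that every $f_m$ is algebraic. This is the question of Kontsevich recorded in [GP, §1.4]. For earlier work on algebraicity, see [M] and [KS2].
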